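\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\Ga}{\Gamma_{\mathrm{gain}}}
\newcommand{\He}{\mathfrak{H}_{\varepsilon}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[H\"older regularity past an obstacle]{A Short Proof of H\"older Regularity for the Boltzmann Equation Past an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that local solutions of the hard-sphere Boltzmann equation, with specular reflection on a uniformly convex obstacle, are $C^{0,\beta}_{x,v}$ when the initial datum is $C^{0,2\beta}_{x,v}$ and $\beta<\frac12$. We give a short, self-contained proof. Two billiard trajectories are compared directly by means of an interior ball and a supporting plane. The resulting singularity is integrable in velocity because the velocities that hit the obstacle form a convex set. The proof needs neither uniform convexity nor velocity weights in the H\"older seminorm of the datum.
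\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of hard spheres is described by a density $F(t,x,v)$ that evolves according to the Boltzmann equation
\begin{equation}\label{Boltzmann}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
The collision operator is
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\Sph^2}|(v-u)\cdot\omega|\,\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\,d\omega\,du,
\]
where $u'=u+((v-u)\cdot\omega)\omega$ and $v'=v-((v-u)\cdot\omega)\omega$. See \cite{CIP} for background.

In the presence of a wall, the regularity of $F$ depends on the shape of the wall and on the boundary law. Guo \cite{Guo} developed an $L^\infty$ theory near equilibrium for the basic boundary conditions, and Kim and Lee \cite{KL18} treated specular reflection in general smooth convex domains. For strictly convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT1} obtained $C^1$ estimates with a weight that vanishes on the grazing set. For non-convex domains, Kim \cite{Kim} showed that the diffuse, in-flow and bounce-back conditions create discontinuities. A BV bound for diffuse reflection was proved in \cite{GKTT2}.

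Specular reflection behaves better, since it does not deflect a grazing ray. Kim and Lee \cite{KL} proved $C^{0,\frac12-}_{x,v}$ regularity outside a uniformly convex obstacle. They join two trajectories by one-parameter families, chosen by a shift method, and differentiate the billiard map along these families. The singular integrals that appear are controlled by differential inequalities for the ``specular singularity'', together with uniform curvature comparisons for the plane sections of the obstacle. An and Lee adapted this method to concentric cylinders \cite{AL1}. In \cite{AL2} they built on it to reach the exponent $\frac12$ for Lipschitz data, with a weight that is singular at zero velocity near the obstacle.

The purpose of this paper is to reprove the theorem of \cite{KL} by an elementary argument. The precise version of the following statement is Theorem \ref{main}.

\begin{theorem}[Informal statement]
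Let $0<\beta<\frac12$. Outside a convex obstacle with an interior ball condition, specular $C^{0,2\beta}_{x,v}$ data with Gaussian decay give $C^{0,\beta}_{x,v}$ solutions for a short time.
\end{theorem}

We never differentiate the billiard map. Two short convexity arguments, Lemmas \ref{two} and \ref{integ}, replace the shift method, the specular singularities and the analysis of plane sections. One pointwise seminorm replaces the two averaged seminorms of \cite{KL} and the separate passage from them to a pointwise bound. We do not treat the endpoint $\beta=\frac12$.

Several ideas come from earlier work. From \cite{KL} we take the principle that the $2\beta$-th power of the inverse normal velocity is integrable, the weight $e^{\varpi\jp v^2t}$, the shifted difference in Carleman's representation, and the use of the boundary condition when only one of two trajectories has been reflected. Pointwise weights that measure the distance from grazing, and their velocity averages, are central to \cite{GKTT1}. The square-root singularity at a grazing ray is classical for dispersing billiards; see \cite{CM}, \cite[Appendix B]{Laf}, and the direct estimate of the exit time in \cite{KL}. The existence proof is the standard one with a time-dependent Gaussian weight, as in \cite{GKTT1}. No result from these works is used without proof.

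We now specify the domain.

\begin{definition}\label{domain}
The obstacle $\Ob\subset\R^3$ is open and convex, and $\Omega=\R^3\setminus\overline\Ob$. We assume that, for some $\rho\in(0,1]$, every $y\in\partial\Omega$ lies on the boundary of an open ball of radius $\rho$ contained in $\Ob$. We write $y-\rho n(y)$ for its center. A supporting plane at $y$ must be tangent to this ball, so
\begin{equation}\label{ball}
B(y-\rho n(y),\rho)\subset\Ob\subset\{p\in\R^3:(p-y)\cdot n(y)<0\}.
\end{equation}
\end{definition}

Every bounded convex open set with $C^2$ boundary qualifies, and in particular so do the obstacles of \cite{KL}. Our normal $n$ points into the gas, opposite to theirs. The specular reflection condition is
\begin{equation}\label{specular}
F(t,y,v)=F(t,y,R_yv)\quad\text{for }y\in\partial\Omega,\qquad R_yv=v-2(v\cdot n(y))n(y).
\end{equation}
We call a function on $\overline\Omega\times\R^3$ \emph{specular} if it has this symmetry. We also write $\mu(v)=e^{-|v|^2/2}$ and $\jp v=\sqrt{1+|v|^2}$.

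\section{Main Theorem and Scheme of Proof}

With $F=\sqrt\mu f$, the problem \eqref{Boltzmann}, \eqref{specular} asks for a specular function $f$ such that
\begin{equation}\label{feq}
\partial_tf+v\cdot\nabla_xf=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\Gamma(g_1,g_2)=\Ga(g_1,g_2)-\nu(g_1)g_2$, with
\begin{align*}
\Ga(g_1,g_2)(v)&=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,g_1(u')g_2(v')\,d\omega\,du,\\
\nu(g)(v)&=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,g(u)\,d\omega\,du=2\pi\int|v-u|\sqrt{\mu(u)}\,g(u)\,du .
\end{align*}

For $z=(x,v)\in\overline\Omega\times\R^3$, let $\tb(z)=\inf\{s\ge0:x-sv\in\Ob\}$. If $\tb(z)<\infty$, we define the point of impact and the normal velocity by
\[
\xb(z)=x-\tb(z)v\in\partial\Omega,\qquad \alpha(z)=v\cdot n(\xb(z)).
\]
Then $\alpha(z)>0$ by \eqref{ball}. If $\tb(z)=\infty$, we set $\alpha(z)=\infty$. The backward billiard flow is
\[
Z_sz=\begin{cases}(x-sv,\ v),&0\le s\le\tb,\\ (\xb-(s-\tb)R_{\xb}v,\ R_{\xb}v),&s>\tb .\end{cases}
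\]
By \eqref{ball}, a reflected ray never returns to $\Ob$. The flow is Borel, preserves $|v|$, and satisfies $Z_rZ_s=Z_{r+s}$. Moreover $Z_s(y,v)=Z_s(y,R_yv)$ for $y\in\partial\Omega$ and $s>0$.

A \emph{mild solution} of \eqref{feq} on $[0,T]$ is a bounded Borel function such that, for all $t\in[0,T]$ and $z\in\overline\Omega\times\R^3$,
\begin{equation}\label{mild}
f(t,z)=f_0(Z_tz)+\int_0^t\Gamma(f,f)(s,Z_{t-s}z)\,ds .
\end{equation}
Equivalently, $s\mapsto f(s,Z_{t-s}z)$ is absolutely continuous, starts at $f_0(Z_tz)$, and has derivative $\Gamma(f,f)(s,Z_{t-s}z)$. An integrating factor turns this into the Duhamel formula used in \cite{KL}. If $f_0$ is specular, then \eqref{mild} shows that every $f(t)$ is specular.

From now on we fix $0<\beta<\frac12$ and $0<\vartheta_0<\frac14$, and put $\vartheta=\vartheta_0/2$. The constants $C,C_0,C_1,\dots$ and those implicit in $\lesssim$ depend at most on $\rho$, $\beta$ and $\vartheta_0$.

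\begin{lemma}[Local existence]\label{local}
There is a constant $C_1$ with the following property. Let $f_0$ be Borel and specular, with $M:=\sup e^{\vartheta_0|v|^2}|f_0|<\infty$. If $\varpi\ge1+9C_1M$ and $T=\vartheta/\varpi$, then \eqref{feq} has a unique mild solution on $[0,T]$, and
\begin{equation}\label{sup}
|f(t,x,v)|\le3Me^{-\vartheta|v|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|g\|_\theta=\sup e^{\theta\jp v^2}|g|$. Since $|u'|^2+|v'|^2=|u|^2+|v|^2$, there is an absolute constant $C_1$ such that
\[
|\Gamma(g_1,g_2)|\le C_1\jp v e^{-\theta\jp v^2}\|g_1\|_\theta\|g_2\|_\theta\qquad\text{for all }\theta\ge-\tfrac18 .
\]
Take $\theta_0\ge0$, $\lambda>0$ and a time interval on which $\theta_0-\lambda t\ge-\frac18$. On it, put
\[
\|g\|_*=\sup_t\|g(t)\|_{\theta_0-\lambda t},\qquad \mathcal B(g_1,g_2)(t,z)=\int_0^t\Gamma(g_1,g_2)(s,Z_{t-s}z)\,ds .
\]
From $\int_0^t\jp ve^{\lambda s\jp v^2}ds\le\lambda^{-1}e^{\lambda t\jp v^2}$ we get
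\begin{equation}\label{bilinear}
\|\mathcal B(g_1,g_2)\|_*\le C_1\lambda^{-1}\|g_1\|_*\|g_2\|_* .
\end{equation}

For existence, choose $\theta_0=\vartheta_0$, $\lambda=\varpi$ and the interval $[0,T]$. Then $\|f_0\circ Z_t\|_*\le2M$. By \eqref{bilinear}, the map $g\mapsto f_0\circ Z_t+\mathcal B(g,g)$ is a contraction of the set of Borel functions with $\|g\|_*\le3M$. Its fixed point satisfies \eqref{mild} and \eqref{sup}.

For uniqueness, let $f,g$ be mild solutions bounded by $M'>0$. Choose $\theta_0=0$, $\lambda=4C_1M'$ and the interval $[0,\min\{T,1/(8\lambda)\}]$. Since $f-g=\mathcal B(f-g,f)+\mathcal B(g,f-g)$, we have $\|f-g\|_*\le\frac12\|f-g\|_*$. Thus $f=g$ on this interval, and finitely many such steps cover $[0,T]$.
\end{proof}

The next definition describes how far apart two trajectories can move.

\begin{definition}[Separation]\label{defd}
For $z=(x,v)$ and $\bar z=(\bar x,\bar v)$ in $\overline\Omega\times\R^3$, and $0<\delta\le1$, let
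\[
d_\delta(z,\bar z)=\min\Big\{\jp v\sqrt\delta,\ \frac{\jp v^2\delta}{m(z,\bar z)}\Big\},\qquad m(z,\bar z)=\min\{1,\alpha(z),\alpha(\bar z)\}.
\]
Note that $d_\delta(z,\bar z)\ge\jp v\delta\ge\delta$.
\end{definition}

\begin{definition}[Seminorm]\label{defH}
Let $f,\varpi,T$ be as in Lemma \ref{local}, and let $0<\varepsilon\le1$. We denote by $\He$ the least constant such that
\begin{equation}\label{H}
|f(t,z)-f(t,\bar z)|\le\He\,e^{\varpi\jp v^2t}\,d_\delta(z,\bar z)^{2\beta}
\end{equation}
whenever $0\le t\le T$, $\varepsilon\le\delta\le1$ and $|z-\bar z|\le\delta$.
\end{definition}

By \eqref{sup}, $\He\le6M\varepsilon^{-2\beta}$. The only role of $\varepsilon$ is to make the seminorm finite before any regularity is known.

\begin{theorem}[Main theorem]\label{main}
Let $\Omega$ be as in Definition \ref{domain}, $0<\beta<\frac12$, $0<\vartheta_0<\frac14$ and $\vartheta=\vartheta_0/2$. Let $f_0$ be specular, with
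\[
M:=\sup e^{\vartheta_0|v|^2}|f_0|<\infty,\qquad A:=\sup_{0<|z-\bar z|\le1}\frac{|f_0(z)-f_0(\bar z)|}{|z-\bar z|^{2\beta}}<\infty .
\]
There is $C_*=C_*(\rho,\beta,\vartheta_0)\ge1$ such that, for $\varpi=C_*(1+M)$ and $T=\vartheta/\varpi$, the problem \eqref{feq} has a unique mild solution on $[0,T]$. It satisfies $\sup e^{\vartheta|v|^2}|f|\le3M$ and
\begin{equation}\label{holder}
\sup_{0\le t\le T}\ \sup_{\substack{z,\bar z\in\overline\Omega\times\R^3\\0<|z-\bar z|\le1}}\jp v^{-2\beta}e^{-\varpi\jp v^2t}\,\frac{|f(t,z)-f(t,\bar z)|}{|z-\bar z|^\beta}\lesssim A+M .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{KL}. There the obstacle is uniformly convex, and the hypothesis on the datum is
\[
A':=\sup_{0<|x-\bar x|\le1}\jp v\frac{|f_0(x,v)-f_0(\bar x,v)|}{|x-\bar x|^{2\beta}}+\sup_{0<|v-\bar v|\le1}\jp v^2\frac{|f_0(x,v)-f_0(x,\bar v)|}{|v-\bar v|^{2\beta}}<\infty .
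\]
Clearly $A\le A'$. In the arXiv version of \cite{KL}, the left side of \eqref{holder} is bounded by a constant times $MA'+M+M^2$. This follows from \eqref{holder}, with a constant that is independent of $f_0$ for $M\ge1$ and has an extra factor $M^{-1}$ for $0<M<1$.

Some dependence on small $M$ is unavoidable in that form of the bound, and \cite{AL2} quotes the result with a constant depending on $f_0$. Indeed, take $f_0=\eta\chi(x,v)(2+\sin(\eta^{-1/(2\beta)}x_1))$, with $0\not\equiv\chi\in C_c^\infty(\Omega\times\R^3)$ and $\eta\to0$. Then $MA'+M+M^2=O(\eta)$, while the quotient in \eqref{holder} has size $\sqrt\eta$ at $t=0$.
\end{remark}

\subsection{A roadmap to the main theorem}\

\smallskip
\noindent\emph{Step 1} (Two trajectories). Trajectories that start $\delta$ apart stay $O(d_\delta)$ apart, up to the identification of $(y,w)$ with $(y,R_yw)$ on the boundary (Lemma \ref{two}). The reason is a dichotomy. If there is a long delay after the first impact, then every reflection that occurs is nearly grazing. If the delay is short, then both rays are near the same boundary point.

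\smallskip
\noindent\emph{Step 2} (Velocity averaging). For fixed $x$, the velocities whose backward ray enters $\Ob$ form a convex set, and $\alpha$ is small only near its boundary. Hence $\alpha^{-2\beta}$ is integrable (Lemma \ref{integ}). The second entry in the minimum defining $d_\delta$ then shows that $\Ga(f,f)$ and $\nu(f)$ vary by $O(\delta^{2\beta})$ over distances $\delta\ge\varepsilon$ (Lemma \ref{coll}).

\smallskip
\noindent\emph{Step 3} (Closing the estimate). Integration along the two trajectories gives $\He\le C(A+M)+\frac12\He$ (Proposition \ref{uniform}). The first entry in the minimum defining $d_\delta$ then yields \eqref{holder}.

\section{Preliminaries}

We recall Carleman's representation \cite{Car} in the form that we need.

\begin{lemma}[Carleman representation]\label{carleman}
Define a measure $\Pi$ on $\{(a,b)\in\R^3\times\R^3:a\cdot b=0\}$ by
\[
\int\phi\,d\Pi=\int_{\R^3}\frac{da}{|a|}\int_{a^\perp}\phi(a,b)\,db .
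\]
Then $\Pi$ is invariant under $(a,b)\mapsto(b,a)$, and for bounded Borel $g$,
\begin{equation}\label{carl}
\Ga(g,g)(v)=2\int\sqrt{\mu(v+a+b)}\,g(v+a)g(v+b)\,d\Pi .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\omega$, write $u=v+r\omega+b$ with $r\in\R$ and $b\perp\omega$, and put $a=r\omega$. Then $v'=v+a$, $u'=v+b$ and $|(v-u)\cdot\omega|=|a|$. The map $(r,\omega)\mapsto a$ is two-to-one, so $dr\,d\omega=2|a|^{-2}da$. This gives \eqref{carl}.

On the hypersurface $\{a\cdot b=0\}$, the projection $(a,b)\mapsto a$ has Jacobian $|a|(|a|^2+|b|^2)^{-1/2}$. By the coarea formula, $\Pi$ is $(|a|^2+|b|^2)^{-1/2}$ times surface measure, which is symmetric in $a$ and $b$.
\end{proof}

\begin{lemma}[Specular symmetry]\label{symm}
If $f$ is bounded and specular, then $\Ga(f,f)$ and $\nu(f)$ are specular.
\end{lemma}

\begin{proof}
At $y\in\partial\Omega$, substitute $(u,\omega)\mapsto(R_yu,R_y\omega)$ in the defining integrals. Since $R_y$ is orthogonal, $\mu$, the kernel and the measure are unchanged, and $(u',v')$ becomes $(R_yu',R_yv')$.
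\end{proof}

\section{Geometric Lemmas}

\begin{lemma}\label{lip}
For $y_1,y_2\in\partial\Omega$ we have $|n(y_1)-n(y_2)|\le\rho^{-1}|y_1-y_2|$.
\end{lemma}

\begin{proof}
Write $n_i=n(y_i)$. By \eqref{ball} at $y_2$, the point $y_2-\rho n_2+\rho n_1$ lies in $\overline\Ob$. By \eqref{ball} at $y_1$, it follows that $\rho(1-n_1\cdot n_2)\le(y_1-y_2)\cdot n_1$. Adding the inequality with the indices exchanged gives $\rho|n_1-n_2|^2\le(y_1-y_2)\cdot(n_1-n_2)$.
\end{proof}

\begin{lemma}[Two trajectories]\label{two}
There is $C_0=C_0(\rho)\ge1$ with the following property. Let $|z-\bar z|\le\delta$ with $0<\delta\le1$, let $0\le s\le1$, and put $d=d_\delta(z,\bar z)$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $|Z_sz-Z_s\bar z|\le C_0d$.
\item[(ii)] There are $y\in\partial\Omega$ and $w\in\R^3$, with $|w|=|v|$, such that
\[
|Z_sz-(y,w)|\le C_0d,\qquad|Z_s\bar z-(y,R_yw)|\le C_0d .
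\]
\end{enumerate}
\end{lemma}

\begin{proof}
Label the two points $z_i=(x_i,v_i)$, $i=1,2$, so that the times $t_i=\tb(z_i)$ satisfy $t_1\le t_2$. Put $L=\jp v$ and $m=m(z,\bar z)$. Then $|v_i|\le2L$ and $L\delta\le d$. The free rays $p_i(r)=x_i-rv_i$ satisfy
\begin{equation}\label{free}
|p_1(r)-p_2(r)|\le2\delta\qquad(0\le r\le1).
\end{equation}
If $s\le t_1$, this gives (i). So assume $t_1<s$, and define the delay
\[
\sigma=\min\{s,t_2\}-t_1 .
\]
Whenever $t_i<s$, write $y_i=\xb(z_i)$, $n_i=n(y_i)$, $R_i=R_{y_i}$ and $\alpha_i=v_i\cdot n_i$. Note that $m\le\alpha_1$.

\smallskip
\noindent\textbf{Step 1} (Two inequalities). For $0\le r\le\sigma$, the point $p_2(t_1+r)$ is not in $\Ob$, so it is not in the ball $B(y_1-\rho n_1,\rho)$. Since $p_1(t_1+r)=y_1-rv_1$, \eqref{free} gives $|\rho n_1-rv_1|\ge\rho-2\delta$. Hence $|\rho n_1-rv_1|^2\ge\rho^2-4\rho\delta$; this is trivial if $\rho<2\delta$. Expanding the square gives $r\alpha_1\le2\delta+r^2|v_1|^2/(2\rho)$, and therefore
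\begin{equation}\label{first}
r\alpha_1\lesssim\delta\qquad\text{for }r=\min\{\sigma,\sqrt\delta/L\}.
\end{equation}
If $t_2<s$, then $p_2(t_1)=y_2+\sigma v_2$, and $(y_1-y_2)\cdot n_2\le0$ by \eqref{ball}. Thus
\begin{equation}\label{second}
\sigma\alpha_2=(p_2(t_1)-y_2)\cdot n_2\le(p_2(t_1)-y_1)\cdot n_2\le2\delta .
\end{equation}

\smallskip
\noindent\textbf{Step 2} (Long delay: $\sigma\ge\sqrt\delta/L$). By \eqref{first} and \eqref{second}, $\alpha_i\lesssim L\sqrt\delta$ for each $i$ with $t_i<s$. A reflection changes the velocity by a vector of length $2\alpha_i$. So each $Z_sz_i$ is within $CL\sqrt\delta$ of the free state $(p_i(s),v_i)$, and
\[
|Z_sz_1-Z_sz_2|\lesssim L\sqrt\delta .
\]
Moreover $m\le\alpha_1\lesssim L\sqrt\delta$, which gives $L\sqrt\delta\lesssim L^2\delta/m$. Hence $L\sqrt\delta\lesssim d$, and (i) holds.

\smallskip
\noindent\textbf{Step 3} (Short delay: $\sigma<\sqrt\delta/L$). Now \eqref{first} gives $\sigma\lesssim\delta/m$. The two bounds on $\sigma$ together say that $L^2\sigma\lesssim d$. By \eqref{free},
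\begin{equation}\label{near}
|p_2(t_1+\sigma)-y_1|\le2\delta+2L\sigma\lesssim d/L .
\end{equation}

Suppose first that $t_2<s$. Then $p_2(t_1+\sigma)=y_2$. By \eqref{near} and Lemma \ref{lip}, the velocities of $Z_sz_1$ and $Z_sz_2$ differ by
\[
|R_1v_1-R_2v_2|\le\delta+4|v_2||n_1-n_2|\lesssim d .
\]
Their positions differ by
\[
|y_1-y_2-\sigma R_1v_1-(s-t_2)(R_1v_1-R_2v_2)|\lesssim d .
\]
So (i) holds.

Suppose finally that $s\le t_2$. Then $Z_sz_2=(p_2(t_1+\sigma),v_2)$ is within $Cd$ of $(y_1,v)$, and $Z_sz_1=(y_1-\sigma R_1v_1,R_1v_1)$ is within $Cd$ of $(y_1,R_1v)$. So (ii) holds with $y=y_1$, taking $w=v$ if $z=z_2$ and $w=R_1v$ if $z=z_1$.
\end{proof}

\section{Seminorm Estimates}

\subsection{Integrability for $\beta<\frac12$}

Put $c=\vartheta/8$ and $k(a)=|a|^{-1}e^{-c|a|^2}$. This kernel is radially decreasing, and it is integrable both on $\R^3$ and on planes through the origin.

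\begin{lemma}[Integrability]\label{integ}
Uniformly in $x\in\overline\Omega$ and $v\in\R^3$,
\[
\int_{\R^3}k(a)\,\alpha(x,v+a)^{-2\beta}\,da\lesssim1 .
\]
\end{lemma}

\begin{proof}
The set
\[
K=\{u:\tb(x,u)<\infty\}=\bigcup_{s>0}s^{-1}(x-\Ob)
\]
is the cone over a convex set, so it is convex. Let $u\in K$, $y=\xb(x,u)$ and $n=n(y)$. We claim that
\begin{equation}\label{cone}
w\cdot n>0\qquad\text{for all }w\in K .
\end{equation}
Indeed, if $x-sw\in\Ob$, then \eqref{ball} gives $sw\cdot n>(x-y)\cdot n=\tb(x,u)\alpha(x,u)\ge0$.

Suppose that $\alpha(x,u)=u\cdot n\le r$. Some coordinate vector $e_j$ satisfies $|n\cdot e_j|\ge\frac12$. By \eqref{cone}, one of the points $u\pm2re_j$ lies outside $K$. Thus
\[
\{u:\alpha(x,u)\le r\}\subset\bigcup_{j=1}^3E_j,\qquad E_j=\{u\in K:u+2re_j\notin K\text{ or }u-2re_j\notin K\}.
\]
A line parallel to $e_j$ meets $K$ in an interval, so it meets $E_j$ in a set of length at most $4r$. We bound $k(a)$ by its value at the projection of $a$ onto $e_j^\perp$ and apply Fubini's theorem. This gives
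\[
\int k(a)\mathbf 1_{\{\alpha(x,v+a)\le r\}}\,da\le\sum_{j=1}^34r\int_{e_j^\perp}k\lesssim r .
\]
Taking $r=2^{-i}$, we see that the integral in the lemma is at most $\int_{\R^3}k+C\sum_{i\ge0}2^{2\beta i}2^{-i}$. This is finite because $2\beta<1$.
\end{proof}

\subsection{Difference estimates}

In the rest of this section $f_0$ is as in Theorem \ref{main}, and $f,\varpi,T$ are as in Lemma \ref{local}. In particular $T\le1$ and $\varpi T=\vartheta<\frac18$. No constant depends on $\varpi$ or $\varepsilon$. We abbreviate $G=\Ga(f,f)$ and $\nu=\nu(f)$.

\begin{lemma}[Collision terms]\label{coll}
If $0\le t\le T$, $\varepsilon\le\delta\le1$ and $|z-\bar z|\le\delta$, then
\begin{align}
|G(t,z)-G(t,\bar z)|&\lesssim M(\He+M)\jp v^2e^{\varpi\jp v^2t}\delta^{2\beta},\label{Gest}\\
|\nu(t,z)-\nu(t,\bar z)|&\lesssim(\He+M)\jp v\,\delta^{2\beta}.\label{nuest}
\end{align}
\end{lemma}

\begin{proof}
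Put $h=\bar v-v$, $g(u)=f(t,x,u)$ and $\bar g(u)=f(t,\bar x,u+h)$. Since $|h|\le\delta\le1$, we have
\begin{equation}\label{basic}
|g(u)|+|\bar g(u)|\lesssim Me^{-\vartheta|u|^2/2},\qquad\big|\sqrt{\mu(u)}-\sqrt{\mu(u+h)}\big|\lesssim\delta e^{-|u|^2/16}.
\end{equation}
The points $(x,u)$ and $(\bar x,u+h)$ are at most $\delta$ apart. By \eqref{H} and $4\beta<2$,
\begin{equation}\label{gg}
|g(u)-\bar g(u)|\le\He\,\delta^{2\beta}\jp u^2e^{\varpi\jp u^2t}S(u),
\end{equation}
where $S(u)=1+\alpha(x,u)^{-2\beta}+\alpha(\bar x,u+h)^{-2\beta}$. Lemma \ref{integ} gives
\begin{equation}\label{S}
\sup_{w\in\R^3}\int k(a)S(w+a)\,da\lesssim1 .
\end{equation}

\smallskip
\noindent\textbf{Step 1} (Collision frequency). A translation of the integration variable gives $\nu(t,\bar z)=2\pi\int|v-u|\sqrt{\mu(u+h)}\,\bar g(u)\,du$. By \eqref{basic}, \eqref{gg} and $\varpi t\le\frac18$,
\[
|\nu(t,z)-\nu(t,\bar z)|\lesssim M\jp v\delta+\He\jp v\,\delta^{2\beta}\int\jp u^3e^{-|u|^2/8}S(u)\,du .
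\]
Since $\jp u^3e^{-|u|^2/8}\lesssim k(u)$, the estimate \eqref{nuest} follows from \eqref{S}.

\smallskip
\noindent\textbf{Step 2} (Gain term). Write $u=v+a+b$. By \eqref{carl} and the symmetry of $\Pi$,
\begin{align*}
G(t,z)-G(t,\bar z)={}&2\int\big(\sqrt{\mu(u)}-\sqrt{\mu(u+h)}\big)\,\bar g(v+a)\,\bar g(v+b)\,d\Pi\\
&+2\int\sqrt{\mu(u)}\,(g-\bar g)(v+a)\,(g+\bar g)(v+b)\,d\Pi .
\end{align*}
When $a\cdot b=0$, we have $|v+a|^2+|v+b|^2=|v|^2+|u|^2$. Hence $\jp{v+a}^2\le\jp v^2+|u|^2$ and
\[
\sqrt{\mu(u)}\,\jp{v+a}^2e^{\varpi\jp{v+a}^2t}\lesssim\jp v^2e^{\varpi\jp v^2t}e^{-|u|^2/16}.
\]
Together with \eqref{basic}, \eqref{gg} and $S\ge1$, this bounds both integrals by a constant times
\[
M(\He+M)\jp v^2e^{\varpi\jp v^2t}\delta^{2\beta}\int e^{-|u|^2/16}e^{-\vartheta|v+b|^2/2}S(v+a)\,d\Pi .
\]
Since $|a|^2\le2|u|^2+2|v+b|^2$, we have
\[
e^{-|u|^2/16}e^{-\vartheta|v+b|^2/2}\le e^{-c|a|^2}e^{-\vartheta|v+b|^2/4}.
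\]
The integral of the last factor over $b\in a^\perp$ is at most $4\pi/\vartheta$. What remains is $\int k(a)S(v+a)\,da$, so \eqref{S} proves \eqref{Gest}.
\end{proof}

\subsection{Uniform estimate for $\He$}

\begin{proposition}[Seminorm estimate]\label{uniform}
There is a constant $C_2$ such that, if $\varpi\ge4C_2M$, then $\He\lesssim A+M$ uniformly in $0<\varepsilon\le1$.
\end{proposition}

\begin{proof}
Fix $t,\delta,z,\bar z$ as in Definition \ref{defH}, and put $d=d_\delta(z,\bar z)$. If $C_0d>1$, then \eqref{sup} gives
\begin{equation}\label{far}
|f(t,z)-f(t,\bar z)|\le6M\lesssim Md^{2\beta}.
\end{equation}
So assume $C_0d\le1$. Then $\varepsilon\le C_0d\le1$, and Lemma \ref{coll} applies with $C_0d$ in place of $\delta$.

Let $z_s=Z_{t-s}z$ and $\bar z_s=Z_{t-s}\bar z$ for $0\le s\le t$. By Lemma \ref{two}, the difference between the values of a specular function at $z_s$ and $\bar z_s$ is a sum of at most two differences. Each of these is taken between two points at distance at most $C_0d$, one of which has speed $|v|$. The functions $f_0$, $G(s)$ and $\nu(s)$ are specular, the last two by Lemma \ref{symm}. Therefore
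\begin{align*}
|f_0(z_0)-f_0(\bar z_0)|&\lesssim Ad^{2\beta},\\
|G(s,z_s)-G(s,\bar z_s)|+M|\nu(s,z_s)-\nu(s,\bar z_s)|&\lesssim M(\He+M)\jp v^2e^{\varpi\jp v^2s}d^{2\beta}.
\end{align*}

The function $D(s)=f(s,z_s)-f(s,\bar z_s)$ is absolutely continuous, and for almost every $s$,
\[
D'(s)=\big[G(s,z_s)-G(s,\bar z_s)\big]-\big[\nu(s,z_s)-\nu(s,\bar z_s)\big]f(s,\bar z_s)-\nu(s,z_s)D(s).
\]
By \eqref{sup}, $|f|\le3M$ and $|\nu(s,z_s)|\lesssim M\jp v$. So there is a constant $C_2$ with
\[
|D'(s)|\le C_2M\jp v^2\Big(|D(s)|+(\He+M)e^{\varpi\jp v^2s}d^{2\beta}\Big).
\]
If $\varpi\ge4C_2M$, it follows that
\[
\frac{d}{ds}\Big(e^{-\varpi\jp v^2s/2}|D(s)|\Big)\le\frac{\varpi\jp v^2}4(\He+M)e^{\varpi\jp v^2s/2}d^{2\beta}.
\]
We integrate from $0$ to $t$ and use $|D(0)|\lesssim Ad^{2\beta}$, which gives
\[
|f(t,z)-f(t,\bar z)|=|D(t)|\le\Big(CA+\frac12(\He+M)\Big)e^{\varpi\jp v^2t}d^{2\beta}.
\]
With \eqref{far}, this shows that $\He\le C(A+M)+\frac12\He$. Since $\He$ is finite, the proposition follows.
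\end{proof}

\section{Regularity Estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_*=1+9C_1+4C_2$ and $\varpi=C_*(1+M)$. Lemma \ref{local} gives existence, uniqueness and the Gaussian bound on $[0,T]$. Given $0<|z-\bar z|\le1$, apply Proposition \ref{uniform} and \eqref{H} with $\varepsilon=\delta=|z-\bar z|$. We obtain
\[
|f(t,z)-f(t,\bar z)|\lesssim(A+M)\,e^{\varpi\jp v^2t}\min\Big\{\jp v|z-\bar z|^{1/2},\ \frac{\jp v^2|z-\bar z|}{m(z,\bar z)}\Big\}^{2\beta}.
\]
The first entry in the minimum gives \eqref{holder}.
\end{proof}

\begin{remark}
The second entry shows in addition that $f$ keeps the full exponent $2\beta$ of the datum on every set where $|v|$ is bounded and $\alpha$ is bounded away from zero.
\end{remark}

\end{document}
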